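# On the stiffness and the transition temperature of the two-dimensional gauge glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rigorous results for the two-dimensional gauge glass are derived. At every temperature $T>0$ the large-scale phase stiffness is either zero or at least $64T/(9\pi)$. In the first case spin-glass correlations decay faster than any power, uniformly in the system size. This case is shown to hold for all $T\ge 0.35$, well below the transition of the pure $XY$ model at $0.89$. It also holds at any lower temperature at which the Gibbs measure is unique and responds locally to the disorder. An unconditional proof of $T_c=0$ is not obtained.

---

Whether a disordered superconducting film can form a vortex glass at nonzero temperature is usually asked of the two-dimensional gauge glass. The prevailing answer is that it cannot, but this rests on simulations of finite systems and on approximate descriptions of the vortices. The earlier work is reviewed first. A theorem that holds for arbitrarily large systems is then stated and proved.

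Fisher *et al.* [1] and Reger and Young [2] inferred $T_c=0$ from domain-wall energies and currents. Choi and Park [3], Kim [4], and Holme *et al.* [5] instead reported $T_c\approx0.2$. Katzgraber [6] measured the correlation length $\xi_L$ for sizes $L\le16$ and found no crossing of $\xi_L/L$ down to $T=0.13$, while noting that larger sizes would be desirable. Later simulations [7,8] and studies of vortex screening [9] support this conclusion.

Much less has been proved. A Mermin-Wagner argument excludes long-range glass order [10], and the method of McBryan and Spencer [11] bounds the correlations by a small power of the distance. Neither excludes a phase with divergent susceptibility. Comparison with the pure $XY$ model [12] does so above the transition of that model at $T\approx0.89$ [13]. This appears to be the best bound on $T_c$ proved so far. Recent results valid at all temperatures [14] concern non-Abelian spins.

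In the present work the energy of a vortex is compared with what it can gain by choosing its position. In the pure model this balance underlies the Nelson-Kosterlitz jump $2T/\pi$ [15], and Chayes [16] proved that a jump occurs there. For random phase shifts the balance was analyzed in the Coulomb-gas approximation by Nattermann *et al.*, Cha and Fertig, and Tang [17], who also described the vortex positions by a tree. Here neither a Gaussian vortex potential nor a dilute vortex gas is assumed. Both are replaced by exact inequalities.

The Hamiltonian on the square lattice is

$$
\mathcal H=-\sum_e\cos X_e,\qquad X_e=\nabla_e\phi-A_e, \tag{1}
$$

where the bonds $e$ point in the positive lattice directions and the $A_e$ are independent and uniform in $[0,2\pi]$. Let $\beta=1/T$. On an $L\times L$ torus, define

$$
G(x)=\big[\,|\langle e^{i(\phi_0-\phi_x)}\rangle|^2\,\big]_{\rm av},\qquad
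\xi_L=\frac{[\chi_{\rm SG}(0)/\chi_{\rm SG}(k_{\min})-1]^{1/2}}{2\sin(\pi/L)}, \tag{2}
$$

where $\chi_{\rm SG}(k)=\sum_xG(x)e^{ik\cdot x}$ and $k_{\min}=(2\pi/L,0)$. By $T_c$ is meant the supremum of the temperatures at which $\chi_{\rm SG}(0)$ is unbounded in $L$.

To define the stiffness, consider a square cell $C=z+[0,\ell]^2$, to which the bonds starting in $z+[0,\ell)^2$ are assigned. Put

$$
f_C(X)=\ln\int\exp\Big[\beta\sum_{e\in C}\cos(X_e+\nabla_eu)\Big]du, \tag{3}
$$

where $u$ vanishes on the boundary and is averaged uniformly at the interior sites. This function depends only on the boundary spins and on the disorder in $C$.

A *shift* $X\to X+a$ by a real bond field $a$ means $A\to A-a$ at fixed spins. Write $|a|^2=\sum_ea_e^2$ and

$$
f_C(X+a)=f_C(X)+Y_C(a)-\tfrac12H_C(a,a)+\cdots .
$$

Restricted to uniform shifts $p\in\mathbb R^2$, the two forms define a current vector $\mathbf Y_C$ and a $2\times2$ matrix $\mathsf H_C$. The helicity modulus in units of $T$, for the stiffest boundary spins, is

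$$
K_\ell=\frac1{2\ell^2}\Big[\sup_\phi\operatorname{tr}\mathsf H_C\Big]_{\rm av}. \tag{4}
$$

If a square $B$ is tiled by cells and $Y=\sum_{C\subset B}Y_C$, differentiation of Eq. (3) gives

$$
Y_B(a)=\langle Y(a)\rangle_B,\qquad
H_B(a,a)=\Big\langle\sum_CH_C(a,a)\Big\rangle_B-\operatorname{Var}_BY(a). \tag{5}
$$

Here $\langle\cdots\rangle_B$ and $\operatorname{Var}_B$ are the thermal mean and variance with the boundary of $B$ frozen. Unit cells show that $H_B(a,a)\le\beta|a|^2$. Equation (5) also gives $K_{2\ell}\le K_\ell$. From now on $\ell$ is a power of two, and $K=\lim_\ell K_\ell$.

One more notion is needed. Suppose that for almost every $A$ there is a unique infinite-volume Gibbs measure $\mu_A$. Obtain $A'$ by redrawing the disorder in a square of side $r$. Let $\Delta(r,n)$ be the mean total-variation distance between $\mu_A$ and $\mu_{A'}$ on the spins outside the concentric square of side $nr$. The system is called *local* if uniqueness holds and $\liminf_{r\to\infty}\Delta(r,n)<1/4$ for some $n$.

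Locality does not presuppose rapid decay of correlations. In harmonic spin-wave theory, where the decay is algebraic, redrawing creates a dipole field whose energy outside the larger square is only $O(n^{-2})$.

**Theorem.** *Let $T>0$ and $K_c=64/(9\pi)\approx2.2635$.*

*(i) Either $K=0$ or $K\ge K_c$. Hence $K=0$ as soon as $K_\ell<K_c$ for a single $\ell$.*

*(ii) If $K=0$, then $G(x)$ decays faster than any power of $|x|$, uniformly in $L$. In particular, $\chi_{\rm SG}(0)$ and $\xi_L$ are bounded in $L$.*

*(iii) If $T\ge0.35$, then $K=0$. Hence $T_c\le0.35$.*

*(iv) If the system is local at temperature $T$, then $K=0$.*

The proof begins with an entropy inequality. A *state* is a joint law of $(A,\phi)$ on the infinite lattice, invariant under some sublattice $\ell\mathbb Z^2$, in which $A$ has the prescribed distribution and $\phi$ is Gibbsian given $A$. Its ergodic components are again states. The joint average is denoted by $\mathbb E$.

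Let $B$ be tiled by cells, and let $\omega$ consist of the disorder in $B$ and the spins on the cell boundaries. Let $P$ and $P_a$ be the laws of $\omega$ before and after a deterministic shift $a$. In every state their relative entropy satisfies

$$
D(P_a\|P)\le\sum_{C\subset B}\mathbb E\,[f_C(X)-f_C(X+a)]. \tag{6}
$$

To see this, enlarge $B$ until its side is a multiple of the period, and tile a large square with $n^2$ copies of it. Apply the shift in each copy independently with probability $\epsilon$, a device familiar from information theory [18]. Call the data on the large square $\Omega$ before the shifts and $\Omega'$ after them.

With free boundaries $\Omega$ would have a density $q$, with $\ln q=\sum_Cf_C-F(A)$ and $F$ a normalization. By the Gibbs property the actual density differs from $q$ by a factor $e^{O(n)}$. The entropies therefore obey

$$
S(\Omega)\ge-\mathbb E\ln q(\Omega)-O(n),\qquad S(\Omega')\le-\mathbb E\ln q(\Omega').
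$$

The shifted disorder is still uniform, so $\mathbb EF$ cancels in the difference. Thus $S(\Omega')-S(\Omega)$ is at most $n^2\epsilon$ times the right side of Eq. (6), plus $O(n)$.

This difference is also the mutual information between $\Omega'$ and the random choices. Since the choices are independent, it is at least the sum of the informations in the single copies, and hence at least $n^2\epsilon\,D(P_a\|(1-\epsilon)P+\epsilon P_a)$. Letting $n\to\infty$ and then $\epsilon\to0$ gives Eq. (6), by lower semicontinuity of $D$.

Treating $B$ as a single cell and using $D\ge0$ shows that

$$
\mathbb Ef_B(X+a)\le\mathbb Ef_B(X),\qquad \mathbb EY_B(a)=0,\qquad\mathbb EH_B(a,a)\ge0. \tag{7}
$$

It follows that the right side of Eq. (6) is at most $\beta|a|^2/2$. By Eq. (5), also $\mathbb E[Y(a)-Y_B(a)]^2\le\beta|a|^2$.

The stiffness can now be expressed through states. Let $M_\ell$ be the spatial average of $\mathsf H_C/\ell^2$ over the cells of $\ell\mathbb Z^2$. Equations (5) and (7), applied in each ergodic component, give $0\le M_{2\ell}\le M_\ell\le\beta$. The limit $M$ is a possibly random matrix, and $\operatorname{tr}M\le2K$ by the law of large numbers.

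Conversely, suppose that $M=0$ in every translation-invariant state. For a unit vector $p$ let $K_\ell(p)=\ell^{-2}[\sup_\phi p\cdot\mathsf H_Cp]_{\rm av}$. In a large square $B$, choose the maximizing boundary spins, equilibrate the interior, and move the origin to a uniformly random site. A subsequential limit as $B$ grows is a translation-invariant state.

Apply Eq. (5) for each offset of the grid of $\ell$-cells, filling the margin of $B$ with unit cells, and average over the offsets. This gives $\lim_{\ell'}K_{\ell'}(p)\le\mathbb E\,p\cdot M_\ell p$ in the limiting state, for every $\ell$. Therefore

$$
K=0\quad\text{and}\quad\max_{|p|=1}K_\ell(p)\to0, \tag{8}
$$

where the uniformity in $p$ follows from Dini's theorem. In particular, $K=0$ if and only if $M=0$ in every translation-invariant state.

*Proof of (ii).* The complex rotation of Ref. [11] is applied to cells. Given $\epsilon>0$, use Eq. (8) to choose $\ell$ with $K_\ell(p)\le\epsilon$ for all unit vectors $p$. Let $r=|x|/2$ be large, and substitute $\phi\to\phi+iu$ with

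$$
u(y)=t\max\{0,\ln[r/(1+|y|)]\}.
$$

Integrating over the interiors of the cells that meet the support of $u$ gives

$$
|\langle e^{i(\phi_0-\phi_x)}\rangle|^2\le r^{-2t}\prod_C\sup_\phi\big|e^{f_C(X+i\nabla u)-f_C(X)}\big|^2 .
$$

The factors depend on disjoint sets of $A_e$ and are therefore independent.

For a cell at large distance $d$ from the origin, the logarithm of the factor is $\sup_\phi p_C\cdot\mathsf H_Cp_C+O(d^{-3})$, with $|p_C|\le t/d$. The disorder average of the factor is then at most $\exp[\epsilon\ell^2t^2/d^2+O(d^{-3})]$. The cells near the origin and the $O(r)$ cells on the rim contribute a bounded factor altogether. Hence

$$
G(x)\le{\rm const}\cdot r^{-2t+2\pi\epsilon t^2}={\rm const}\cdot r^{-1/(2\pi\epsilon)}\qquad\text{for }t=1/(2\pi\epsilon).
$$

Since $\epsilon$ is arbitrary, $\sum_xG(x)$ and $\sum_x|x|^2G(x)$ are bounded. Thus $\chi_{\rm SG}(0)-\chi_{\rm SG}(k_{\min})=O(L^{-2})$, and $\xi_L$ is bounded because $\chi_{\rm SG}(0)\ge1$. ∎

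*Proof of (i).* It will be shown that in every state, almost surely,

$$
M=0\quad\text{or}\quad\operatorname{tr}M\ge2K_c. \tag{9}
$$

Together with $\operatorname{tr}M\le 2K$ and Eq. (8), this implies (i). The plan is to show that a vortex would otherwise lower the mean free energy of a large square, which Eq. (7) forbids.

If Eq. (9) fails, the support of the law of $M$ contains a matrix $\mathsf K\ne0$ with $\operatorname{tr}\mathsf K<2K_c$. Fix $\delta>0$. As $\ell$ grows, $\mathbb E\operatorname{tr}(M_\ell-M)$ tends to zero, while the probability that $\|M_\ell-\mathsf K\|<\delta$ stays bounded below. For some $\ell$ there is consequently an $\ell\mathbb Z^2$-ergodic component in which $M_\ell$ is constant, $\|M_\ell-\mathsf K\|<\delta$, and $\mathbb E\operatorname{tr}(M_\ell-M)<\delta$. We work in this component, with cells of side $\ell$.

Two properties of this state are used. First, by Eq. (5), in any square $B$ made of cells whose side $L$ is a power of two,

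$$
\mathbb E\,|\mathbf Y-\mathbf Y_B|^2\le\delta L^2. \tag{10}
$$

The boundary spins and the disorder thus nearly determine the total current. Bounding a variance by the decrement of a subadditive quantity is an idea from homogenization theory [19].

Second, let $a=\alpha(y/R)/R$ and $a'=\alpha'(y/R)/R$, with $\alpha$ and $\alpha'$ bounded, piecewise smooth and compactly supported. The ergodic theorem gives

$$
\sum_CH_C(a,a')\to\int\alpha\cdot M_\ell\,\alpha'\qquad\text{in mean, as }R\to\infty. \tag{11}
$$

The third-order Taylor remainders of the $f_C$ add up to $O(1/R)$ at fixed $\ell$.

Let $\theta(y)=\arg(Sy)$, with $S$ an invertible matrix, and put

$$
\kappa=\tfrac12\oint_{|y|=1}\nabla\theta\cdot\mathsf K\nabla\theta .
$$

If $\det\mathsf K>0$, take $S=1$, so that $0<\kappa=\frac\pi2\operatorname{tr}\mathsf K<64/9$. If $\mathsf K$ has rank one, let $S$ contract its stiff direction by a factor $\lambda$. Then $\kappa=\frac\pi2\lambda\operatorname{tr}\mathsf K$, and $\lambda$ is chosen so that $\kappa<1$.

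Let $\Lambda$ be a large power of two, $m=\lceil\ln\Lambda\rceil$, and $\delta=\Lambda^{-3}$. This choice fixes $\ell$ and the state. In the rest of this proof, constants in $O(\cdot)$ are independent of $\Lambda$, $\ell$ and $R$ once $R$ is large enough.

Inside a square $B$ of side $L=\Lambda R$ and center $x_B$, place $N$ small squares $b$ of side $R$, made of cells. Their centers $x_b$ form a grid of spacing $mR$ in the central square of side $L/2$, so $N$ is of order $(\Lambda/m)^2$. In the rank-one case keep only one row or column, whose normal is not annihilated by $\mathsf K$. Then $N$ is of order $\Lambda/m$.

Let the angle field $u_b$ equal $\theta(y-x_b)$ on the central square of side $3L/4$ and $\theta(y-x_B)$ on the boundary of $B$. Interpolating smoothly, its gradient is $v_b=\nabla\theta(y-x_b)+O(1/L)$. The difference $u_b-u_{b'}$ vanishes on the boundary, and it lifts to a real function with a jump of $2\pi$ across the segment joining the two centers. Hence

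$$
\int_B(v_b-v_{b'})=\pm2\pi(x_b-x_{b'})^\perp. \tag{12}
$$

Repeat this construction inside each $b$, through the sides $\ell\Lambda^j$, down to single cells. Each final cell, with center $x$, defines a vortex $u_x$ on $B$. On a single cell $u_x=\theta(y-x)$. For $x\in b\subset B$, it equals $u_b$ outside $b$ and the previously defined $u_x$ inside $b$. All the $u_x$ agree on the boundary of $B$, and $|\nabla u_x(y)|=O(1/(1+|y-x|))$.

The Boltzmann weights of these vortices cannot simply be added, because different insertions might produce the same configuration. We therefore construct coefficients $\pi_x^B(X)>0$ with

$$
\sum_x\pi^B_x(X-\nabla u_x)\le1\quad\text{for every }X, \tag{13}
$$

and set

$$
\zeta_B=\sum_x\pi^B_x(X)\exp\sum_{C\subset B}[f_C(X+\nabla u_x)-f_C(X)].
$$

In $\langle\zeta_B\rangle_B$, change variables to $X+\nabla u_x$ in each term. All terms then have the same boundary spins, and Eq. (13) gives $\langle\zeta_B\rangle_B\le\exp[f_B(X+\nabla u_x)-f_B(X)]$, where the right side is the same for every $x$. By Jensen's inequality and Eq. (7),

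$$
\mathbb E\ln\zeta_B\le0\qquad\text{at every scale.} \tag{14}
$$

The coefficients are obtained by reading the position of the vortex from the total current. Call $X$ *good* if, for all $b$ and all $x\in b$,

$$
\Big|\mathbf Y(X+\nabla u_x)-\mathbf Y_B(X)+M_\ell\int_Bv_b\Big|\le\sqrt m\,R. \tag{15}
$$

Suppose that $X-\nabla u_x$ and $X-\nabla u_{x'}$ are both good, with $x\in b$ and $x'\in b'$. They have the same $\mathbf Y_B$, so $|M_\ell\int_B(v_b-v_{b'})|\le2\sqrt mR$. For $b\ne b'$, Eq. (12) makes the left side at least a constant times $mR$. Thus $b=b'$ when $\Lambda$ is large. Starting from $\pi_x=1$ on single cells, the recursion

$$
\pi_x^B=\tfrac12\big(\mathbf 1_{\rm good}+1/N\big)\,\pi_x^b\qquad(x\in b)
$$

therefore preserves Eq. (13).

Most configurations are good. By Eq. (10), $|\mathbf Y-\mathbf Y_B|\le R$ except with probability $\delta\Lambda^2=1/\Lambda$. In $\mathbf Y(X+\nabla u_x)-\mathbf Y(X)$, the nested square of side $R/\Lambda^j$ containing $x$ contributes at most ${\rm const}(\ell)R/\Lambda^j$. This is below $R$ for a suitable fixed $j$.

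Outside that square, $u_x$ is one of finitely many functions of $y/R$, and Eq. (11) applies to each of them. The difference is therefore $-M_\ell\int_Bv_b+O(R)$ for all $x$ at once, with probability tending to one. For large $\Lambda$ and then large $R$, Eq. (15) fails with probability at most $2/\Lambda$.

The recursion now reads $\zeta_B=\frac12(\mathbf 1_{\rm good}+1/N)\sum_be^{W_b}$, where

$$
W_b=\ln\zeta_b+\sum_{C\subset B\setminus b}[f_C(X+v_b)-f_C(X)].
$$

Equations (7) and (11) give $\mathbb EW_b=\mathbb E\ln\zeta_b-\kappa\ln\Lambda+O(1)$. From here on $b$ is chosen uniformly at random, independently of $X$, and $\mathbb E$ includes this choice. Then

$$
\mathbb E\ln\zeta_B-\mathbb E\ln\zeta_b\ge\mathbb E\Big[\ln\sum_{b'}e^{W_{b'}}-W_b\Big]-\kappa\ln\Lambda-O(1). \tag{16}
$$

The quantity $\mathbb E\ln\zeta$ is finite at each scale. To contradict Eq. (14), it therefore suffices to find one $\Lambda$ for which the right side exceeds $1$ for all large $R$. In the rank-one case this is immediate. The average on the right is at least $\ln N=(1-o(1))\ln\Lambda$ by Jensen's inequality, while $\kappa<1$.

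Now let $\det\mathsf K>0$, and suppose that no such $\Lambda$ exists. For each large $\Lambda$ there are then arbitrarily large $R$ with

$$
\mathbb E\big[\max_{b'}W_{b'}-W_b\big]\le\kappa\ln\Lambda+O(1). \tag{17}
$$

Choose such values $R=R(\Lambda)$, growing fast enough that the errors from Eq. (11) and from the Taylor remainders below tend to zero in mean, simultaneously for all pairs of small squares. One choice serves for all the profiles used below, since their rescaled fields form a totally bounded family at fixed $\Lambda$.

Let $\mathcal N_b(\gamma)$ be the set of $b'$ with $|x_{b'}-x_b|\le R\Lambda^\gamma$, and define

$$
\Phi(\gamma)=\frac{\max_{b'\in\mathcal N_b(\gamma)}W_{b'}-W_b}{\ln\Lambda},\qquad0\le\gamma\le1 .
$$

These random functions are nonnegative and nondecreasing. By Eq. (17) and the theorems of Helly and Skorokhod, a subsequence can be realized so that it converges almost surely to a nondecreasing $\Phi_\infty$ at all points of continuity of the limit. For almost every $\gamma_0\in(0,1)$ the derivative $\sigma(\gamma_0)=\Phi_\infty'(\gamma_0)$ exists almost surely, and

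$$
\int_0^1\mathbb E\,\sigma(\gamma_0)\,d\gamma_0\le\kappa. \tag{18}
$$

Fix such a $\gamma_0$. If the slope $\sigma$ were too small, a shift of low entropy cost would create a conspicuous maximum of $W$ near $b$. Equation (6) limits how conspicuous it can be.

Let $s=4\sqrt\kappa$, and let $h>0$ satisfy $\gamma_0+sh<1$. Define $g(w)=0$ for $w<0$, $g(w)=w(s-w/h)$ for $0\le w\le sh/2$, and let $g$ be constant beyond $sh/2$. With $w_b(y)=\ln(|y-x_b|/R)/\ln\Lambda-\gamma_0$, put

$$
a_b(y)=\frac{g'(w_b(y))}{2\kappa}\,v_b(y)
$$

outside the small squares, and $a_b=0$ on them.

The shift $X\to X-a_b$ leaves every $\zeta_{b'}$ unchanged. By Eq. (11), with probability tending to one it raises each $W_{b'}$ by

$$
\int a_b\cdot M_\ell v_{b'}+o(1)=\big[g(\infty)-g(w_b(x_{b'}))\big]\ln\Lambda+O(1). \tag{19}
$$

In evaluating the integral, the disk $|y-x_b|\le2|x_{b'}-x_b|$ contributes $O(1)$. Outside it, $v_b$ and $v_{b'}$ may both be replaced by $\nabla\theta(y-x_b)$ at a cost $O(1)$. Omitting the small squares and replacing $M_\ell$ by $\mathsf K$ also cost $O(1)$, by the choice of $m$ and $\delta$. The same calculation in Eq. (6) gives

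$$
D(P_{-a_b}\|P)\le\frac{\ln\Lambda}{4\kappa}\int g'^2\,dw+O(1)=\frac{hs^3}{24\kappa}\ln\Lambda+O(1). \tag{20}
$$

Let $\gamma_1=\gamma_0+\epsilon h$ with $0<\epsilon<s$. Define $\rho_b$ as the supremum of those $w\in[0,1-\gamma_1]$ for which all maximizers of $W$ in $\mathcal N_b(\gamma_1+w)$ lie in $\mathcal N_b(\gamma_1)$.

Consider two squares with $\rho>w$ whose centers are closer than $R\Lambda^{\gamma_1+w}-R\Lambda^{\gamma_1}$. The small neighborhood of each lies in the large neighborhood of the other. They therefore share their maximizers and are within $2R\Lambda^{\gamma_1}$ of each other. Hence, for any $W$, the fraction of squares with $\rho_b>w$ is $O(\Lambda^{-2w})$, and so $\mathbb E\,\Lambda^{2\rho_b}=O(\ln\Lambda)$.

For any bounded function $Q$ of $\omega$, the variational formula for relative entropy gives

$$
\mathbb E\,Q(X+a)\le D(P_a\|P)+\ln\mathbb E\,e^{Q(X)}. \tag{21}
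$$

Apply this for each $b$ with $Q=2\rho_b\ln\Lambda$, and average over $b$ using the concavity of the logarithm. With Eq. (20) one obtains

$$
\limsup_{\Lambda\to\infty}\mathbb E\,\rho_b(X-a_b)\le\frac{hs^3}{48\kappa}. \tag{22}
$$

On the other hand, Eq. (19) shows that $\rho_b(X-a_b)\ge w_*-\epsilon h$ whenever

$$
\Phi(\gamma_0+w)-\Phi(\gamma_0)<g(w)\qquad\text{for }\epsilon h\le w\le w_*,
$$

with a margin that stays positive as $\Lambda\to\infty$. Now $g(w)\ge w(s-w/h)$, while $\Phi_\infty(\gamma_0+w)-\Phi_\infty(\gamma_0)=\sigma w+o(w)$. By monotonicity, the condition need only be checked on a fine finite grid of $w$. It thus holds for $w_*=h(s-\sigma-\epsilon)$, with probability tending to one as $\Lambda\to\infty$ and then $h\to0$.

Comparison with Eq. (22) yields $\mathbb E(s-\sigma-2\epsilon)_+\le s^3/(48\kappa)$. Letting $\epsilon\to0$,

$$
\mathbb E\,\sigma\ge s-\frac{s^3}{48\kappa}=\frac83\sqrt\kappa .
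$$

This exceeds $\kappa$ because $0<\kappa<64/9$, which contradicts Eq. (18). Equation (9) follows. ∎

*Proof of (iii).* Consider a translation-invariant ergodic state, and let $c$ be $\mathbb E\cos X_e$ averaged over the two bond directions. Then $\operatorname{tr}M\le\operatorname{tr}M_1=2\beta c$. By Eqs. (8) and (9), it is enough to show that $\beta c<K_c$.

Let $\mathcal D$ be the relative entropy per site of $(A,\phi)$ with respect to the uniform measure. Under that measure the $X_e$ are independent and uniform, so the variational formula gives

$$
\mathcal D\ge2\lambda c-2\ln I_0(\lambda)\qquad\text{for every }\lambda, \tag{23}
$$

where $I_n$ denotes the modified Bessel functions.

Given all other variables, a single spin has density proportional to $e^{z\cos(\phi-\psi)}$, with random $z\ge0$ and $\psi$. Its relative entropy is $d=x-\ln I_0(z)$, where $x=zI_1(z)/I_0(z)$ has mean $4\beta c$. Since $A$ is uniform and conditioning lowers entropy, the chain rule gives $\mathcal D\le\mathbb E\,d$.

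The quantity $d$ is concave as a function of $x$. To check this, use the Bessel identity $zx'=z^2-x^2$ and put $y=zx'/x>0$, with primes denoting derivatives in $z$. Then

$$
d'/x'=1-1/y,\qquad zy'=y(2-y)-2x(y-1).
$$

Initially $y=2-z^2/4+\cdots$ decreases. At a first zero of $y'$ one would have $y>1$ and $zy''=-2x'(y-1)<0$, which is impossible. So $y$ decreases for all $z$, and so does the slope $d'/x'$.

At $z=10$ one has $I_0=2815.717$ and $I_1=2670.988$. These give $x=9.4860$, $d=1.5430$, and slope $0.0529$. The tangent at this point shows that $d\le1.042+0.053x$ everywhere. Equation (23) with $\lambda=2.6$, for which $2\ln I_0(\lambda)<2.536$, then gives

$$
\beta c\le\frac{3.578}{5.2\,T-0.212}<2.23<K_c\qquad(T\ge0.35).
$$

This proves (iii). ∎

*Proof of (iv).* The argument uses flux insertion in the manner of Laughlin [20]. By uniqueness there is only one state. It is ergodic under every $\ell\mathbb Z^2$, so Eqs. (10) and (11) hold with $\delta\to0$ as $\ell\to\infty$. Suppose that $K>0$. Then $\mu=p\cdot Mp>0$ for a unit vector $p$ along a lattice axis.

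Fix $n$ and a small $\epsilon$. For large $r$, take a square $B$ whose side $L$ is a power of two with $\epsilon L\le r<2\epsilon L$. Place two patches of side $r$ symmetrically about its center, at points $x_1$ and $x_2$ separated by $L/4$ perpendicular to $p$.

Let $\vartheta(y/L)$ be an angle field that vanishes on the boundary of $B$ and has a vortex at $x_1$ and an antivortex at $x_2$. Let $a$ be its gradient, cut off smoothly within a distance $\epsilon L/4$ of the two points. The shift $a^0=a-\nabla\vartheta$ is supported in the patches, and $\mathbf Y_B(X+a^0)=\mathbf Y_B(X+a)$.

The norm $|a|^2$ is bounded as $L\to\infty$. By Eqs. (6) and (21), events whose probability tends to zero for $X$ therefore also have probability tending to zero for $X+a$. Thus $(\mathbf Y-\mathbf Y_B)/L\to0$ in probability at both configurations, as $L\to\infty$ and then $\ell\to\infty$. Equation (11) and the integration used in Eq. (12) now give, in probability,

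$$
p\cdot[\mathbf Y_B(X+a^0)-\mathbf Y_B(X)]/L\to\pm\pi\mu/2+O(\epsilon). \tag{24}
$$

This change can be detected far from the patches. Let $u=p\cdot(y-x_i)$ on the square of side $2nr$ about each $x_i$, cut off to zero outside the square of side $4nr$. Then $Y(p-\nabla u)$ involves no spin or bond in the two squares of side $nr$. Since $Y_B(\nabla u)=0$, Eq. (10) and the variance bound after Eq. (7) give

$$
\mathbb E\,[Y(p-\nabla u)-p\cdot\mathbf Y_B]^2=O(\delta+n^2\epsilon^2)L^2 .
$$

Consider the spin configurations for which $|Y(p-\nabla u)-p\cdot\mathbf Y_B|\le\mu L/2$, both terms being computed with the disorder $A$. This event depends only on spins outside the two squares of side $nr$. Under $\mu_A$ its mean probability is close to one. Under $\mu_{A+a^0}$ it is close to zero, by Eq. (24), because $A+a^0$ has the same law as $A$. The mean total-variation distance between the two measures on these spins is thus arbitrarily close to one, for small $\epsilon$ and all large $r$.

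Finally, two disorder samples that differ by a fixed shift in one patch can be compared through a common redrawing of that patch. Their measures are therefore at mean distance at most $2\Delta(r,n)$. For two patches the bound is $4\Delta(r,n)$. Hence $\liminf_r\Delta(r,n)\ge1/4$ for every $n$, and the system is not local. ∎

In summary, the susceptibility and the correlation length of the two-dimensional gauge glass stay bounded in the system size for all $T\ge0.35$. In that range the behavior observed in Ref. [6] for $L\le16$ is now a theorem, and the proved bound on $T_c$ is lowered from about $0.89$ to $0.35$. At every temperature, a phase with algebraic glass correlations would need a stiffness at least $32/9$ times the Nelson-Kosterlitz value. It would also need either several Gibbs measures, or a single one that a small patch of disorder alters substantially at arbitrarily many times its own size. The constant $64/(9\pi)$ is probably not optimal, since a Gaussian vortex potential [17] saturating Eq. (6) would give $8/\pi$.

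These results fall short of an unconditional proof that $T_c=0$. The range $T<0.35$ includes the disputed value $0.2$ and the lowest temperatures simulated in Ref. [6], and there the conclusion depends on a hypothesis. By (iv), locality at all temperatures would give $T_c=0$. By (i), any given temperature can instead be settled by a bound on one finite square. At $T=0.2$ it would suffice to show that $TK_\ell<0.45$ for a single $\ell$.

---

[1] M. P. A. Fisher, T. A. Tokuyasu, and A. P. Young, Phys. Rev. Lett. **66**, 2931 (1991).

[2] J. D. Reger and A. P. Young, J. Phys. A **26**, L1067 (1993).

[3] M. Y. Choi and S. Y. Park, Phys. Rev. B **60**, 4070 (1999).

[4] B. J. Kim, Phys. Rev. B **62**, 644 (2000).

[5] P. Holme, B. J. Kim, and P. Minnhagen, Phys. Rev. B **67**, 104510 (2003).

[6] H. G. Katzgraber, Phys. Rev. B **67**, 180402 (2003), cond-mat/0305393.

[7] M. Nikolaou and M. Wallin, cond-mat/0312066.

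[8] V. Alba, A. Pelissetto, and E. Vicari, J. Stat. Mech. P03006 (2010).

[9] L.-H. Tang and P. Tong, Phys. Rev. Lett. **94**, 207204 (2005).

[10] H. Nishimori, Physica A **205**, 1 (1994).

[11] O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977).

[12] A. Messager, S. Miracle-Solé, and C. Pfister, Commun. Math. Phys. **58**, 19 (1978).

[13] M. Hasenbusch, J. Phys. A **38**, 5869 (2005).

[14] OpenAI, *Exponential decay in two-dimensional classical O(n) models*, preprint (2026); J. Ding, F. Huang, and P. Yang, arXiv:2611.04908; M. Oshikawa, arXiv:2610.41256.

[15] D. R. Nelson and J. M. Kosterlitz, Phys. Rev. Lett. **39**, 1201 (1977).

[16] L. Chayes, Commun. Math. Phys. **197**, 623 (1998).

[17] T. Nattermann, S. Scheidl, S. E. Korshunov, and M. S. Li, J. Phys. I France **5**, 565 (1995); M.-C. Cha and H. A. Fertig, Phys. Rev. Lett. **74**, 4867 (1995); L.-H. Tang, cond-mat/9602162.

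[18] S. Verdú, IEEE Trans. Inf. Theory **36**, 1019 (1990).

[19] S. Armstrong, T. Kuusi, and J.-C. Mourrat, *Quantitative Stochastic Homogenization and Large-Scale Regularity* (Springer, 2019).

[20] R. B. Laughlin, Phys. Rev. B **23**, 5632 (1981).
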